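\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\def\R{{\mathbb R}}
\def\MM{{\mathcal M}}
\def\VV{{\mathcal V}}
\def\KK{{\mathcal K}}
\def\HH{{\mathcal H}}
\def\Ad{{\mathcal A}}
\def\St{{\mathcal S}}
\def\e{\varepsilon}
\def\dist{\operatorname{dist}}

\title{Layered solutions with prescribed energy for Allen--Cahn systems,\\ far from the minimal level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
We look for layered solutions with prescribed energy $-c$ of the system $-\Delta u+\nabla W(u)=0$ on $\R^2$, where $W$ is a double well potential on $\R^N$. They are known to exist when the set of minimal one dimensional connections is disconnected and $c$ is close to the minimal action. We obtain them at all the levels where a sublevel of the action remains disconnected for the locally uniform topology, and we show that they are periodic for almost every such level. For symmetric potentials without stable homoclinic orbits this gives every $c$ below the mountain pass level, and that bound is sharp among symmetric solutions. For almost every $c$, disconnectedness can be replaced by any nontrivial homology, if the solution is allowed to break into finitely many layers. Breaking does not occur near the minimal level, and it cannot be avoided in general.}

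\section{Introduction}

This paper deals with entire solutions $u:\R^2\to\R^N$ of
\begin{equation}\label{eq}
-\Delta u(x,y)+\nabla W(u(x,y))=0,
\end{equation}
where $W\in C^2(\R^N)$. We always assume that
\begin{description}
\item[$(W_1)$] $W$ vanishes at two points $a_\pm$, is positive elsewhere, and $D^2W(a_\pm)>0$;
\item[$(W_2)$] for some $R>|a_\pm|$ we have $\nabla W(\xi)\cdot\xi\ge0$ whenever $|\xi|\ge R$.
\end{description}
The following symmetry, in which $\rho(\xi_1,\xi')=(-\xi_1,\xi')$, is optional:
\begin{description}
\item[$(W_3)$] $W\circ\rho=W$, $\rho a_-=a_+$ and $(a_+)_1>0$.
\end{description}
The system models the inner structure of an interface between the phases $a_\pm$. A flat interface corresponds to the condition
\begin{equation}\label{unif}
u(x,y)\to a_\pm\quad\hbox{as }x\to\pm\infty,\hbox{ uniformly in }y.
\end{equation}

Let $z_0$ be a smooth function equal to $a_\pm$ for $\pm x\ge1$, and put
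\[
\Gamma=z_0+H^1(\R)^N,\qquad V(q)=\int_\R\tfrac12|\dot q|^2+W(q)\,dx,\qquad m=\inf_\Gamma V.
\]
The letter $X$ stands for $\Gamma$ or, if $(W_3)$ holds, for either $\Gamma$ or
\[
\Gamma^*=\{q\in\Gamma\mid q(-x)=\rho q(x),\ xq_1(x)\ge0\}.
\]
We set $\MM=\{q\in X\mid V(q)=m\}$, write $\|\cdot\|$ for the norm of $L^2(\R)$, and abbreviate $u(\cdot,y)$ to $u(y)$. A \emph{layered solution} is a bounded classical solution of \eqref{eq} such that $u-z_0\in H^1(\R\times I)$ for all bounded intervals $I$ and $\sup_yV(u(y))<\infty$. It is an orbit of $\partial_y^2u=V'(u)$, and its \emph{energy}
\[
E_u=\tfrac12\|\partial_yu(y)\|^2-V(u(y))
\]
does not depend on $y$.

For scalar equations, bounded solutions of \eqref{eq}--\eqref{unif} depend only on $x$ (see \cite{BHM}). Alama, Bronsard and Gui \cite{ABG} showed that this fails for symmetric systems, by constructing a solution of energy $-m$ that joins two elements of $\MM$. Schatzman \cite{Sc} removed the symmetry; see also \cite{F,MS,Sm}. Alessio \cite{A1} considered $N=2$ and $X=\Gamma^*$ under the condition
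\[
\MM=\MM^-\cup\MM^+,\qquad\MM^\pm\neq\emptyset,\qquad\dist_{L^2}(\MM^-,\MM^+)>0.\tag{$*$}
\]
She found, for some small $\lambda>0$ and every $c\in(m,m+\lambda)$, a solution of energy $-c$. It is of brake orbit, homoclinic or heteroclinic type in $y$, and it is periodic when $c$ is a regular value of $V$. Alessio and Montecchiari \cite{AM2} treated asymmetric potentials with finitely many nondegenerate minimizers, again for $c$ close to $m$. Solutions with prescribed large period were obtained for two nondegenerate minimizers by Fusco, Gronchi and Novaga \cite{FGN} and by Bethuel, Liu and Oliver-Bonafoux \cite{BLO}.

For ordinary differential systems $c$ need not be close to the minimum: under a coercivity condition, it is enough that the sublevel at height $c$ splits into two separated parts \cite{AMZ,IM}. For \eqref{eq} the obstacle is that, at higher levels, part of a profile can escape to $x=\pm\infty$. The literal analogue of the finite dimensional theorem is in fact false (Theorem \ref{T4} below). It becomes true if the splitting is understood in a weaker topology:
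\begin{description}
\item[$(*_b)$] $\{q\in X\mid V(q)\le b\}=\VV^-\cup\VV^+$, where $\VV^\pm$ are disjoint and relatively closed with respect to locally uniform convergence.
\end{description}
Given such a splitting, let $\VV_c^\pm=\VV^\pm\cap\{V\le c\}$ and $\KK_c^\pm=\{q\in\VV^\pm\mid V(q)=c,\ V'(q)=0\}$.

A solution $p$ of $\ddot p=\nabla W(p)$ is \emph{stable} if $\int|\dot\psi|^2+D^2W(p)\psi\cdot\psi\ge0$ for all test functions $\psi$. Let $h\in(0,+\infty]$ be the infimum of the actions of the nonconstant stable solutions homoclinic to a well, and let
\[
\hat c=\min\{m+h,\,3m\}\quad\hbox{if }X=\Gamma,\qquad\qquad\hat c=m+2h\quad\hbox{if }X=\Gamma^*.
\]

\begin{Theorem}\label{T1}
Assume $(*_b)$. For every $c<b$ such that $\VV_c^-$ and $\VV_c^+$ are nonempty, there are a layered solution $v_c$, with $v_c(y)\in X$ and $E_{v_c}=-c$, and $-\infty\le s_c<t_c\le+\infty$, such that $V(v_c(y))>c$ on $(s_c,t_c)$ and:
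\begin{description}
\item[$(i)$] if $t_c\in\R$, then $v_c(t_c)\in\VV_c^+$ and $v_c(t_c+y)=v_c(t_c-y)$;
\item[$(ii)$] if $t_c=+\infty$, then $v_c(y)\in\VV^+$ for $y$ large, and $V(v_c(y))\to c$, $V'(v_c(y))\to0$ as $y\to+\infty$; if moreover $c<\hat c$, then $\dist_{H^1}(v_c(y),\KK_c^+)\to0$;
\item[$(iii)$] the same statements hold at $s_c$, with $\VV^-$ in place of $\VV^+$.
\end{description}
For almost every such $c$, and for every regular value $c<\hat c$ among them, $s_c$ and $t_c$ are finite. Then $v_c$ is periodic in $y$ and satisfies \eqref{unif}. If $X=\Gamma^*$ and $c<\hat c$, then \eqref{unif} holds in all cases.
\end{Theorem}

Here $b$ may be arbitrarily large. Under $(*)$, the natural limit for a splitting that separates $\MM^-$ from $\MM^+$ is the mountain pass level
\[
c^*=\inf\Big\{\max_{[0,1]}V\circ\gamma\ \Big|\ \gamma\in C([0,1],X),\ \gamma(0)\in\MM^-,\ \gamma(1)\in\MM^+\Big\},
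\]
which was studied in \cite{O}.

\begin{Theorem}\label{T2}
Assume $(*)$. Then $c^*>m$, and $(*_b)$ holds with $\MM^\pm\subset\VV^\pm$ whenever $m<b<\min\{c^*,\hat c\}$. Hence the conclusions of Theorem \ref{T1} hold for every
\[
c\in[m,\min\{c^*,\hat c\}).
\]
In particular, if $X=\Gamma^*$ and there are no stable homoclinic orbits, they hold on all of $[m,c^*)$.
\end{Theorem}

The next result needs no upper bound on $c$ and no form of $(*)$. Homology is reduced, singular and integral, and refers to the norm topology of $\Gamma$.

\begin{Theorem}\label{T3}
For almost every $c>m$ such that $\{q\in\Gamma\mid V(q)<c\}$ has nontrivial homology, there are $T>0$, wells $a^0=a_-,a^1,\dots,a^k=a_+$, and nonconstant bounded solutions $v^1,\dots,v^k$ of \eqref{eq} with the following properties. They are even and $2T$-periodic in $y$, and not all independent of $y$. Each $v^j$ tends uniformly to $a^{j-1}$ as $x\to-\infty$ and to $a^j$ as $x\to+\infty$. Finally,
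\[
E_{v^1}+\dots+E_{v^k}=-c .
\]
There is $\tau>0$, depending only on $W$, such that $k=1$ whenever $c<m+\tau$.
\end{Theorem}

Under $(*)$ with $X=\Gamma$, this applies to almost every $c\in(m,c^*)$. It also allows us to replace $(*)$ by
\begin{description}
\item[$(**)$] for some $d>0$, there is a cycle in $\MM$ that does not bound in $\{q\in\Gamma\mid\dist_{L^2}(q,\MM)<d\}$.
\end{description}
Condition $(*)$ gives such a cycle in dimension zero. But $(**)$ also covers connected sets $\MM$: it holds whenever $\MM$ has nontrivial homology and is a retract of such a neighbourhood, as for the translates of a smooth sphere of connections.

\begin{Corollary}\label{C1}
Assume $(**)$. There is $\lambda>0$ such that, for almost every $c\in(m,m+\lambda)$ and for every regular value $c$ of $V$ in this interval, \eqref{eq}--\eqref{unif} has a solution of energy $-c$ that is periodic and nonconstant in $y$.
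\end{Corollary}

Two examples show in what sense these statements are optimal.

\begin{Theorem}\label{T4}
$(a)$ Let $N=2$, $X=\Gamma^*$, $0<\gamma<1/\sqrt2$ and $W(\xi)=\frac14(1-|\xi|^2)^2+\frac{\gamma^2}2\xi_2^2$. Then $(*)$ holds, $m<2\gamma$ and $c^*=2\sqrt2/3$. For $c\ge m$, a layered solution with $u(y)\in\Gamma^*$, $\partial_yu\not\equiv0$ and $E_u=-c$ exists if and only if $c<c^*$.

$(b)$ There is a constant $C_0$ such that, for every $C_1>C_0$, some smooth potential on $\R^3$ satisfying $(W_1)$ and $(W_2)$ has the following properties. For all $c\in[C_0,C_1]$ the set $\{q\in\Gamma\mid V(q)\le c\}$ is the union of two nonempty sets at positive $L^2$ distance. Yet every bounded solution of \eqref{eq}--\eqref{unif} has energy $-m$.
\end{Theorem}

By $(a)$, the range in Theorem \ref{T1} can be exact, and $c^*/m$ can be arbitrarily large. By $(b)$, the topology in $(*_b)$ cannot be replaced by the $L^2$ topology, and the case $k>1$ cannot be removed from Theorem \ref{T3}.

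One question remains open. If $\hat c<c^*$, we do not know whether an unbroken solution exists at every level in $[\hat c,c^*)$. At those levels we obtain one when $(*_b)$ holds for some $b>c$; otherwise we have only the chain of Theorem \ref{T3}. Example $(b)$ does not decide this, because it does not satisfy $(*)$.

The arXiv version of \cite{A1} asks only that $W$ stay away from zero at infinity. We use a radial condition, as does the announcement \cite{A2}. It provides the $L^\infty$ bound on the solutions, which is needed in \cite{A1} as well. With this proviso, Theorems \ref{T1} and \ref{T2} contain the main theorem of \cite{A1}.

The renormalized action and the times $s_c,t_c$ in Section 3 come from \cite{AM1,A1}. We drop the constraint $V\ge c$ used there and minimize in a class that is stable under local convergence, so that escaping parts can be discarded. The grouping argument of Lemma \ref{group} is taken from Smyrnelis \cite{Sm}. The statements for almost every $c$ use Struwe's monotonicity trick \cite{St}. Section 4 is an infinite dimensional version of the min-max theory of brake orbits of Bolotin \cite{Bo} and Benci \cite{Be}, based on a product functional as in \cite{vG}. Section 5 uses Picone's identity and the sliding method (see \cite{BHM}).

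\section{The one dimensional problem}

We write $V_I$ for the action on an interval $I$. The letter $C$ denotes constants that may change from line to line.

\begin{Remark}\label{const}
By $(W_2)$, $W\ge\mu_0>0$ outside $B_R$. Hence $V(q)\le b$ implies $\|q\|_\infty\le R+b/\sqrt{2\mu_0}$. Replace $W(\xi)$ by $W(\varrho(|\xi|)\xi/|\xi|)$, where $\varrho$ is smooth, nondecreasing, equal to the identity on a large interval $[0,R']$ and eventually constant. This preserves our assumptions and all sublevels below any given height. By Remark \ref{reg} below, it does not change the solutions we consider. So in Sections 2--4 we assume that $W$ and $\nabla W$ are bounded and that $|D^2W|\le\Lambda$.

Then $|\nabla W|^2\le2\Lambda W$, so $V$ is $C^1$ and $\sqrt V$ is Lipschitz on $\Gamma$. Since $W+\frac\Lambda2|\xi|^2$ is convex,
\begin{equation}\label{semi}
V((1-t)p+tq)\le\max\{V(p),V(q)\}+\Lambda\|p-q\|^2,\qquad p,q\in\Gamma,\ t\in[0,1].
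\end{equation}
Fix $r,\kappa>0$ such that the balls $\bar B_r(a_\pm)$ are disjoint and $D^2W\ge\kappa$ on them. Outside these balls $W$ has a positive lower bound. A function with finite action on a half line tends to a well $a$, and differs from $a$ by an $H^1$ function. Extending linearly to the wells, we see that
\begin{equation}\label{cross}
V_I(q)\ge m-C\delta^2\quad\hbox{if $q(I)$ meets both $\bar B_\delta(a_-)$ and $\bar B_\delta(a_+)$}.
\end{equation}
A nonconstant homoclinic solution must leave $B_r(a)$, because $|p-a|^2$ is convex as long as $p$ stays there. Thus $h>0$.
\end{Remark}

\begin{Remark}\label{fold}
Assume $(W_3)$. If $q\in\Gamma$ and $q(-x)=\rho q(x)$, its \emph{folding} $(\operatorname{sgn}(x)|q_1|,q')$ lies in $\Gamma^*$, has the same action, and depends continuously on $q$. Cutting any $q\in\Gamma$ at a zero of $q_1$, reflecting the cheaper half and folding, we get $\inf_{\Gamma^*}V=m$.
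\end{Remark}

The following lemma will be applied in both variables.

\begin{Lemma}\label{group}
Let $Y_n^\pm\subset\R$ be closed sets with $\inf Y_n^-=-\infty$, $\sup Y_n^+=+\infty$ and
\[
\dist(Y_n^-,Y_n^+)\ge1/C,\qquad|\R\setminus(Y_n^-\cup Y_n^+)|\le C .
\]
Then each $Y_n^-$ is bounded above and each $Y_n^+$ is bounded below. Along a subsequence there are $t_n\in Y_n^-$ and $L>0$ such that, for every $M>L$ and $n$ large,
\[
[t_n-M,t_n]\cap Y_n^+=\emptyset,\qquad[t_n+L,t_n+M]\cap Y_n^-=\emptyset .
\]
\end{Lemma}
\begin{proof}
Call \emph{crossing} a component of $\R\setminus(Y_n^-\cup Y_n^+)$ with one endpoint in each set, and call it positive if its left endpoint is in $Y_n^-$. Between a point of $Y_n^-$ and a point of $Y_n^+$ there is always a crossing. Crossings have length in $[1/C,C]$, and there are at most $C^2$ of them. Positive and negative ones alternate, and the first and last are positive. This gives the first claim.

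Along a subsequence the number of crossings is constant, and each distance between consecutive ones is either bounded or divergent. So the crossings form groups of bounded diameter that drift apart. In some group the positive crossings outnumber the negative ones, and this group begins and ends with a positive one. Take its left endpoint as $t_n$.
\end{proof}

\begin{Lemma}\label{comp}
Let $(q_n)\subset X$ have bounded action. After translations, which are not needed if $X=\Gamma^*$, a subsequence converges locally uniformly to some $q\in X$, and $V(q)\le\liminf V(q_n)$.
\end{Lemma}
\begin{proof}
The sequence is bounded in $H^1_{loc}$, and $V$ is lower semicontinuous. We only have to check that the limit has the right wells at $\pm\infty$. In $\Gamma^*$ this follows from the sign condition. In $\Gamma$, apply Lemma \ref{group} to $Y_n^\pm=\{x\mid|q_n(x)-a_\pm|\le r\}$. The limit of $q_n(\cdot+t_n)$ has finite action, avoids $B_r(a_+)$ on $(-\infty,0]$ and avoids $B_r(a_-)$ on $[L,+\infty)$. So it belongs to $\Gamma$.
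\end{proof}

\begin{Lemma}\label{dist}
$(i)$ If $(*_b)$ holds, then $\dist_{L^2}(\VV^-,\VV^+)>0$.

$(ii)$ If $q_n\in X$ and $V(q_n)\to m$, then $\dist_{L^2}(q_n,\MM)\to0$.
\end{Lemma}
\begin{proof}
$(i)$ If $X=\Gamma$, the sets $\VV^\pm$ are translation invariant, since the translates of a profile form a connected set. Suppose $q_n^\pm\in\VV^\pm$ and $\|q_n^+-q_n^-\|\to0$. By Lemma \ref{comp}, after a common translation both sequences converge locally to the same element of $X$. This contradicts $(*_b)$.

$(ii)$ By Lemma \ref{comp} we may assume that $q_n\to q\in\MM$ locally. Given a small $\delta$, choose $L$ such that, for $\pm x\ge L$, $q$ is within $\delta/2$ of $a_\pm$ both uniformly and in $L^2$. By \eqref{cross}, the action of $q_n$ on $|x|>L$ is at most $C\delta^2+o(1)$. So $q_n$ stays in $B_r(a_\pm)$ there, and $\limsup\|q_n-q\|\le C\delta$.
\end{proof}

Next we show that a tail with small enough action can be contracted at almost no cost. Put $V_+=V_{(0,\infty)}$.

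\begin{Lemma}\label{tail}
Let $a$ be a well, $\e>0$ and $\beta<\min\{h,2m\}$. There is $\delta>0$ with the following property. Every $p\in a+H^1(0,\infty)^N$ with $|p(0)-a|\le\delta$ and $V_+(p)\le\beta$ can be joined to
\[
p^0(x)=a+(1-x)^+(p(0)-a)
\]
by a continuous path along which $p(0)$ is fixed and $V_+<V_+(p)+\e$. If $(W_3)$ holds and $a=a_+$, the same is true within the class $\{p_1\ge0\}$, assuming only $\beta<h$.
\end{Lemma}
\begin{proof}
Suppose that the claim fails for functions $p_n$ with $p_n(0)\to a$. Let $\mathcal C_n$ be the set of functions that can be reached from $p_n$ by such paths. The functional $V_+$ is convex on functions with values in $\bar B_r(a)$, and $V_+(p_n^0)\to0$. So, for $n$ large, no element of $\mathcal C_n$ takes all its values in $\bar B_r(a)$.

Choose $\tilde p_n\in\mathcal C_n$ with
\[
V_+(\tilde p_n)\le\min\{V_+(p_n),\ \inf_{\mathcal C_n}V_++1/n\},
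\]
and let $x_n$ be the first point where $|\tilde p_n-a|=r$. Along a subsequence $x_n\to x_\infty\in(0,+\infty]$, and $\tilde p_n(\cdot+x_n)$ converges, locally uniformly and weakly in $H^1_{loc}$, to a function $p$ on $J=(-x_\infty,+\infty)$. We have $V_J(p)\le\beta$ and $|p(0)-a|=r$.

For $\psi\in C_c^\infty(J)^N$ we have, uniformly in $|t|\le1$,
\[
V_+(\tilde p_n+t\psi(\cdot-x_n))-V_+(\tilde p_n)\to V_J(p+t\psi)-V_J(p).
\]
For small $|t|$ and large $n$ the perturbed functions therefore belong to $\mathcal C_n$. In the class $\{p_1\ge0\}$ this is true after replacing their first component by its absolute value, which does not change $V_+$. Hence $V_J(p+t\psi)\ge V_J(p)$ for small $|t|$, and $p$ is a stable solution on $J$.

Since its action is finite, $\frac12|\dot p|^2=W(p)$. If $x_\infty$ were finite, then $p(-x_\infty)=a$ and $\dot p(-x_\infty)=0$, so $p\equiv a$, which is false. Thus $J=\R$ and $p(-\infty)=a$. As $V(p)<h$, the limit $p(+\infty)$ is the other well. This is impossible if $p_1\ge0$. In the general case it forces $\tilde p_n$ to approach the other well and come back, and \eqref{cross} gives $\beta\ge2m$, a contradiction.
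\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By $(*)$ and Lemma \ref{dist}$(ii)$, $c^*>m$. Fix $m<b<b'<\min\{c^*,\hat c\}$. Let $\VV^-$ be the set of those $q\in X$ with $V(q)\le b$ that can be joined to $\MM^-$ in $X\cap\{V<b'\}$, and let $\VV^+$ be the rest of the sublevel. Then $\MM^\pm\subset\VV^\pm$. To obtain $(*_b)$ it suffices to prove the following: if $q_n\to q$ locally uniformly in $X\cap\{V\le b\}$, then for $n$ large $q_n$ and $q$ can be joined in $X\cap\{V<b'\}$.

Let $\e=(b'-b)/3$. Let $\beta=b'-m$ if $X=\Gamma$, and $\beta=(b'-m)/2$ if $X=\Gamma^*$. Take $\delta$ from Lemma \ref{tail}, so small that $C\delta^2\le\e$ in \eqref{cross}, and choose $L$ with $|q(\pm L)-a_\pm|<\delta$. For $n$ large, \eqref{cross} shows that each of the tails of $q_n$ and $q$ on $\pm x\ge L$ has action at most $\beta$.

Contract these tails by Lemma \ref{tail}, symmetrically if $X=\Gamma^*$. This joins $q_n$ and $q$, within $\{V<b+2\e\}$, to profiles whose difference tends to zero in $L^2$. By \eqref{semi}, the segment between these profiles lies in $X\cap\{V<b'\}$ for $n$ large.
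\end{proof}

\section{Two dimensional solutions}

\begin{Remark}\label{reg}
Let $u$ be a weak solution of \eqref{eq} such that $\int_{\R\times(j,j+1)}|\nabla u|^2+W(u)$ is bounded in $j$. Each of these strips contains a slice with bounded action, so $u$ is bounded in $H^1$ of unit squares. As $\Delta u$ is bounded, $u$ is bounded and of class $C^2$. By $(W_2)$, the function $(|u|^2-R^2)^+$ is subharmonic and bounded in the plane, hence constant, hence zero. So $|u|\le R$, and $|\nabla u|\le C$ with $C$ depending only on $W$.

It follows that $u$ tends to wells as $x\to\pm\infty$, locally uniformly in $y$. If the convergence is uniform, it is exponential, together with that of $\nabla u$. Finally, $w=\partial_yu$ solves $\Delta w=D^2W(u)w$, and interior $H^2$ estimates give
\begin{equation}\label{H2}
\|\partial_yu(y)\|^2+\|\partial_y^2u(y)\|^2\le C\int_{y-1}^{y+1}\|\partial_yu\|^2 .
\end{equation}
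\end{Remark}

We first describe how Palais--Smale sequences break. Let $S=\R\times(0,1)$, $\St=z_0+H^1(S)^N$, and
\[
K(u)=\int_S|\partial_yu|^2,\qquad P(u)=\int_S\tfrac12|\partial_xu|^2+W(u).
\]

\begin{Lemma}\label{split}
Let $u_n\in\St$ and $T_n\to T\in(0,\infty)$. Assume that $K(u_n)+P(u_n)$ is bounded and that $\frac1{2T_n^2}K'(u_n)+P'(u_n)\to0$. Then, along a subsequence, there are wells $a^0=a_-,\dots,a^k=a_+$, points $x_n^1,\dots,x_n^k$ with $x_n^{j+1}-x_n^j\to+\infty$, and nonconstant solutions $u^j$ of
\begin{equation}\label{neu}
\partial_x^2u+T^{-2}\partial_y^2u=\nabla W(u)\ \hbox{ in }S,\qquad\partial_yu=0\ \hbox{ on }\partial S,
\end{equation}
such that $u^j$ joins $a^{j-1}$ to $a^j$, $u_n(\cdot+x_n^j,\cdot)\to u^j$ in $H^1_{loc}(\bar S)$, and
\[
K(u_n)\to\sum_jK(u^j),\qquad P(u_n)\to\sum_jP(u^j).
\]
If $k=1$, the translates converge in $\St$.
\end{Lemma}
\begin{proof}
Let $Q_i=(i,i+1)\times(0,1)$. Some slice of $u_n$ has action at most $P(u_n)$, so $\|u_n\|_{H^1(Q_i)}$ is bounded in $n$ and $i$. Hence any sequence of translates has a subsequence converging weakly in $H^1_{loc}(\bar S)$ to a solution $u$ of \eqref{neu} with $K(u)+P(u)<\infty$. Testing with a cutoff of the difference shows that the convergence is strong in $H^1_{loc}(\bar S)$.

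After rescaling and reflection, Remark \ref{reg} applies to $u$. If $u$ is not constant, it cannot stay in a ball $B_r(a_\pm)$, where $|u-a_\pm|^2$ is subharmonic. The gradient bound then gives $\int_SW(u)\ge\e_0(T)>0$. So we can extract successively finitely many mutually divergent sequences $x_n^j$ with nonconstant limits $u^j$, until all translates diverging from them have only wells as limit points.

Consequently, for each $\e>0$ there is $L$ such that, for $n$ large, $u_n$ is within $\e$ of a well in $H^1(Q_i)$ whenever $\min_j|i-x_n^j|\ge L$. For small $\e$, comparison of traces shows that this well $a$ is the same along each maximal union $G$ of consecutive squares of this kind. This gives $k\ge1$ and the matching of the wells.

We have $\nabla W(\xi)\cdot(\xi-a)\ge\kappa|\xi-a|^2-C|\xi-a|^4$ for all $\xi$, and
\[
\int_{Q_i}|u_n-a|^4\le C\e^2\|u_n-a\|_{H^1(Q_i)}^2\qquad\hbox{for }Q_i\subset G.
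\]
Testing with $u_n-a$, cut off on the end squares of $G$, we obtain $\|u_n-a\|^2_{H^1(G)}\le C\e^2+o(1)$ if $\e$ is small. The remaining claims follow.
\end{proof}

For functions independent of $y$, Lemma \ref{split} describes the Palais--Smale sequences of $V$.

We now assume $(*_b)$ and fix $c$ as in Theorem \ref{T1}. Let $\HH$ be the set of functions $u$ such that $u-z_0\in H^1(\R\times I)$ for all bounded $I$ and $u(y)\in X$ for a.e.\ $y$. For $u\in\HH$ the map $y\mapsto u(y)$ is continuous in the $L^2$ metric. Setting $V=+\infty$ outside $\Gamma$, the function $V(u(y))$ is lower semicontinuous, and the sets
\[
Y^\pm(u)=\{y\mid u(y)\in\VV^\pm\}
\]
are closed. Define
\begin{gather*}
\Ad=\{u\in\HH\mid\inf Y^-(u)=-\infty,\ \sup Y^+(u)=+\infty\},\\
\varphi_c(u)=\int_\R\tfrac12\|\partial_yu(y)\|^2+(V(u(y))-c)^+\,dy,\qquad\mu(c)=\inf_\Ad\varphi_c .
\end{gather*}
The class $\Ad$ does not depend on $c$. Linear interpolation between a point of $\VV_c^-$ and a point of $\VV_c^+$ shows that $\mu(c)<\infty$.

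\begin{Lemma}\label{min}
The infimum $\mu(c)$ is attained.
\end{Lemma}
\begin{proof}
Let $(u_n)$ be a minimizing sequence. We have
\[
|\{y\mid V(u_n(y))>b\}|\le\frac{\varphi_c(u_n)}{b-c},\qquad\|u_n(y)-u_n(y')\|^2\le2\varphi_c(u_n)|y-y'| .
\]
By Lemma \ref{dist}$(i)$, the sets $Y^\pm(u_n)$ satisfy the assumptions of Lemma \ref{group}. Translate in $y$ so that $t_n=0$. Then $V(u_n(0))\le b$, and by Lemma \ref{comp} we may assume that $u_n(0)\to q\in X$ locally uniformly.

The functions $u_n-u_n(0)$ are bounded in $H^1(\R\times I)$ for every bounded $I$. Along a subsequence they converge weakly in these spaces to $u-q$, for some $u\in\HH$. Moreover $u_n(y_n)\to u(y)$ weakly in $L^2_{loc}(\R)$ whenever $y_n\to y$. Thus $V(u(y))\le\liminf V(u_n(y_n))$, and Fatou's lemma gives $\varphi_c(u)\le\mu(c)$.

Let $C$ and $L$ be as in Lemma \ref{group}. For any $j\ge L$ and $n$ large, the interval $[j,j+C+1]$ contains a point $y_n\in Y^+(u_n)$. Along a subsequence $y_n\to y$, and $u_n(y_n)\to u(y)$ locally uniformly because the actions are bounded. Since $u(y)\in X$ and $V(u(y))\le b$, condition $(*_b)$ gives $y\in Y^+(u)$. Hence $\sup Y^+(u)=+\infty$. In the same way $\inf Y^-(u)=-\infty$, so $u\in\Ad$.
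\end{proof}

Let $u$ be a minimizer. The sets $Z^\pm=\{y\mid u(y)\in\VV_c^\pm\}$ are closed and disjoint. By Lemma \ref{group}, $Z^-$ is bounded above and $Z^+$ is bounded below. Put
\[
s_c=\sup Z^-,\qquad t_c=\inf\big(Z^+\cap(s_c,+\infty)\big),
\]
with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. Then $s_c<t_c$, and $V(u(y))>c$ on $(s_c,t_c)$. Making $u$ constant in $y$ beyond a finite endpoint keeps it in $\Ad$ and does not increase $\varphi_c$. We assume that this has been done.

\begin{Lemma}\label{sol}
On $\R\times(s_c,t_c)$ the function $u$ is a weak solution of \eqref{eq}, and for a.e.\ $y\in(s_c,t_c)$
\begin{equation}\label{en}
\tfrac12\|\partial_yu(y)\|^2=V(u(y))-c .
\end{equation}
Moreover $\int|\nabla\psi|^2+D^2W(u)\psi\cdot\psi\ge0$ for all $\psi\in C_c^\infty(\R\times(s_c,t_c))^N$; if $X=\Gamma^*$, we require here that $\psi$ be supported in $\{x>0\}$.
\end{Lemma}
\begin{proof}
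By lower semicontinuity, $V(u(y))-c$ has a positive lower bound on compact subsets of $(s_c,t_c)$. As $\sqrt V$ is Lipschitz, the same holds for $u+\e\psi$ if $\psi$ is a test function and $|\e|$ is small. So the positive part in $\varphi_c$ plays no role, and we can take first and second variations.

If $X=\Gamma^*$, we use test functions with $\psi(-x,y)=\rho\psi(x,y)$ and fold $u+\e\psi$, which does not change $\varphi_c$. Against test functions with the opposite symmetry the first variation vanishes by $(W_3)$.

For $\eta\in C_c^\infty(s_c,t_c)$, the change of variable $d\tilde y=(1+\e\eta)\,dy$ gives an element of $\Ad$ on which $\varphi_c$ equals
\[
\int_\R\frac{\|\partial_yu\|^2}{2(1+\e\eta)}+(1+\e\eta)(V(u(y))-c)^+\,dy .
\]
Differentiating at $\e=0$ yields \eqref{en}.
\end{proof}

\begin{Lemma}\label{brake}
If $t_c\in\R$, then $\|\partial_yu(y)\|\to0$ as $y\uparrow t_c$. The same holds at $s_c$.
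\end{Lemma}
\begin{proof}
Let $w=u-z_0$. On a strip below $y=t_c$ we have $w\in H^1$ and $\Delta w\in L^2$, and the trace $g=w(t_c)$ lies in $H^1(\R)$. Define $w_1$ through its Fourier transform in $x$ by
\[
\hat w_1(\omega,y)=e^{-(t_c-y)\sqrt{1+\omega^2}}\,\hat g(\omega).
\]
Then $\Delta w_1=w_1$, and $y\mapsto(w_1(y),\partial_yw_1(y))$ is continuous in $H^1\times L^2$ up to $y=t_c$. The difference $w-w_1$ has zero trace and Laplacian in $L^2$. So it is $H^2$ up to $y=t_c$ and has the same continuity property. Passing to the limit in \eqref{en}, we get $\lim\frac12\|\partial_yu(y)\|^2=V(u(t_c))-c\le0$.
\end{proof}

Let $v_c$ be the extension of $u|_{\R\times(s_c,t_c)}$ by even reflections across the finite endpoints. By Lemma \ref{brake} it is a weak solution on $\R^2$. By Remark \ref{reg} and \eqref{en}, it is a layered solution with energy $-c$. It satisfies $(i)$ of Theorem \ref{T1}.

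\begin{Lemma}\label{asy}
If $t_c=+\infty$, then $(ii)$ of Theorem \ref{T1} holds. If in addition $X=\Gamma^*$ and $c<\hat c$, then $\{v_c(y)\mid y\ge0\}$ is precompact in $\Gamma$.
\end{Lemma}
\begin{proof}
Since $\int^{+\infty}\|\partial_yv_c\|^2<\infty$, \eqref{H2} and \eqref{en} give $V(v_c(y))\to c$ and $V'(v_c(y))=\partial_y^2v_c(y)\to0$. As $c<b$ and $Y^-(u)$ is bounded above, $v_c(y)\in\VV^+$ for $y$ large.

Let $c<\hat c$ and $y_n\to+\infty$. By Lemma \ref{split}, a subsequence of $v_c(y_n)$ breaks into one dimensional solutions $p^1,\dots,p^k$ of total action $c$. Since $\|\partial_yv_c\|\to0$, we have $v_c(\cdot+x_n^j,\cdot+y_n)\to p^j$ locally uniformly in the plane. The second variation inequality of Lemma \ref{sol} passes to the limit. Testing it with $\psi(x)\eta(y/L)$ and letting $L\to\infty$ shows that $p^j$ is stable. If $X=\Gamma^*$, this applies to those $j$ with $x_n^j\to+\infty$.

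Suppose $k>1$. If $X=\Gamma$, there are three heteroclinic pieces, or a heteroclinic piece and a stable homoclinic one. If $X=\Gamma^*$, there are a central heteroclinic piece and, by the sign condition, a symmetric pair of stable homoclinic ones. In each case $c\ge\hat c$, a contradiction.

So $k=1$, and translates of $v_c(y_n)$ converge in $\Gamma$ to an element of $\KK_c^+$. If $X=\Gamma^*$, no translation is needed.
\end{proof}

\begin{Lemma}\label{per}
If $\mu$ is differentiable at $c$, then $t_c-s_c\le-\mu'(c)$.
\end{Lemma}
\begin{proof}
For $0<\e<b-c$, comparing with $\varphi_{c+\e}(u)$ gives
\[
\frac{\mu(c)-\mu(c+\e)}\e\ge\int_{s_c}^{t_c}\min\Big\{1,\frac{V(u(y))-c}\e\Big\}\,dy .
\]
The right hand side increases to $t_c-s_c$ as $\e\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Statements $(i)$ and $(ii)$ have been proved, and $(iii)$ is obtained in the same way. The function $\mu$ is nonincreasing, so by Lemma \ref{per} both $s_c$ and $t_c$ are finite for almost every $c$. By $(ii)$ and $(iii)$ they are also finite when $c<\hat c$ is a regular value. Condition \eqref{unif} follows from Remark \ref{reg} in the periodic case, and from the precompactness in Lemma \ref{asy} when $X=\Gamma^*$ and $c<\hat c$.
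\end{proof}

\section{Sublevels with nontrivial homology}

In this section $X=\Gamma$. A \emph{bubble} is a nonconstant bounded solution of \eqref{eq} that is even and periodic in $y$, possibly independent of $y$, and tends uniformly to the same well at both ends $x\to\pm\infty$. Let
\[
\tau=\min\big\{2m,\ \inf\{-E_v\mid v\hbox{ is a bubble}\}\big\}.
\]

\begin{Lemma}\label{gap}
We have $\tau>0$.
\end{Lemma}
\begin{proof}
Let $v$ be a bubble at the well $a$, with period $2T$, and put $e=-E_v$. The quantity $\int_0^T\frac12|\partial_xv|^2-\frac12|\partial_yv|^2-W(v)\,dy$ is independent of $x$, hence zero. Therefore
\begin{equation}\label{poh}
e=\frac2T\int_0^T\!\!\int_\R W(v)\,dx\,dy>0 .
\end{equation}
At every point $\zeta\in\R^2$ we have $|\nabla v|^2+W(v)\le C\int_{B_1(\zeta)}W(v)$. If $v(B_{1/2}(\zeta))$ lies in one of the balls $B_r(a_\pm)$, this is a linear elliptic estimate. Otherwise the gradient bound makes the left hand side bounded above and the integral bounded below. Integrating in $x$,
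\begin{equation}\label{slice}
V(v(y))\le C\int_{y-1}^{y+1}\!\!\int_\R W(v).
\end{equation}

Fix $\eta>0$ so small that any function with limits $a$ at $\pm\infty$ and action at most $\eta$ stays in $B_r(a)$. On an interval where $V(v(y))\le\eta$, the function $\phi(y)=\|v(y)-a\|^2$ satisfies $0\le\phi\le2\eta/\kappa$ and
\[
\phi''=2\|\nabla v(y)\|^2+2\int_\R(v-a)\cdot\nabla W(v)\,dx\ge2V(v(y))\ge2e .
\]
Such an interval therefore has length at most $C/\sqrt e$. By \eqref{slice}, every horizontal strip of height $2+C/\sqrt e$ carries $\int W(v)\ge\eta/C$, with a larger $C$. Comparing with \eqref{poh} gives $e\,(2+C/\sqrt e)\ge2\eta/C$, which bounds $e$ from below.
\end{proof}

Fix $c_0<c_1$ and a reduced cycle $z$ in $\{V<c_0\}$ that does not bound in $\{V<c_1\}$. Identify $\Gamma$ with $\{K=0\}\subset\St$, and consider on $\St$ the $C^1$ functional
\[
f_c(u)=K(u)\,(P(u)-c).
\]
For $u\in\St$ let $\bar u=\int_0^1u(y)\,dy\in\Gamma$. Then
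\begin{equation}\label{avg}
P(\bar u+\theta(u-\bar u))\le P(u)+\Lambda(1-\theta^2)K(u),\qquad0\le\theta\le1 .
\end{equation}
Indeed, for a convex function $G$ the integral $\int_0^1G(\bar u+\theta(u-\bar u))\,dy$ is nondecreasing in $\theta\ge0$. Apply this to $W+\frac\Lambda2|\xi|^2$, argue in the same way for $|\partial_xu|^2$, and use $\int_S|u-\bar u|^2\le K(u)$.

Since $\Gamma$ is contractible, $z=\partial A$ for a chain $A$ in $\Gamma$. Also $z=\partial B$ for a chain $B$ in $\{P<c_0\}$. To see this, fix $q_0$ in the support $|z|$ and consider the homotopy
\[
(q,t)\mapsto q+\min\{1,(t-y)^+/\e\}\,(q_0-q),\qquad q\in|z|,\ t\in[0,1+\e].
\]
It contracts $|z|$ to $q_0$, and along it $P\le\max_{|z|}V+C\e<c_0$ if $\e$ is small. For $c\in(c_0,c_1)$ we have $f_c\le0$ on $|A|\cup|B|$. Define
\[
\nu(c)=\inf\Big\{\max_{|\sigma|}f_c\ \Big|\ \sigma\hbox{ is a chain in }\St,\ \partial\sigma=A-B\Big\}.
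\]
This is a finite nonincreasing function of $c$.

\begin{Lemma}\label{link}
We have $\nu(c)>0$ for all $c\in(c_0,c_1)$.
\end{Lemma}
\begin{proof}
Let $\e=(c_1-c)/(1+\Lambda)$, $O_1=\{K<\e\}$ and $O_2=\{P<c+\e\}$. If $\nu(c)<\e^2$, then $A-B$ bounds in $O_1\cup O_2$. The Mayer--Vietoris boundary of its class is the class of $z$, so $z$ bounds in $O_1\cap O_2$. By \eqref{avg}, the map $u\mapsto\bar u$ sends $O_1\cap O_2$ into $\{V<c_1\}$, and it fixes $z$. This is a contradiction.
\end{proof}

We use the quantitative deformation lemma \cite[Lemma 2.3]{W} in the following form. Let $f$ be $C^1$ on a Banach space. Suppose that $\|f'\|\ge8\sqrt\e$ at all points that lie within distance $2\sqrt\e$ of a set $\Sigma$ and satisfy $|f-\nu|\le2\e$. Then there is a continuous map that does not increase $f$, fixes the points where $|f-\nu|>2\e$, and sends $\Sigma\cap\{f\le\nu+\e\}$ into $\{f\le\nu-\e\}$.

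\begin{Lemma}\label{PS}
If $\nu$ is differentiable at $c$, there are $u_n\in\St$ such that $f_c(u_n)\to\nu(c)$, $f_c'(u_n)\to0$, and $K(u_n)+P(u_n)$ is bounded.
\end{Lemma}
\begin{proof}
Let $\delta_n\downarrow0$, $c_n'=c-\delta_n$ and $\e_n=(|\nu'(c)|+2)\delta_n$. For $n$ large there is an admissible chain $\sigma_n$ with
\begin{equation}\label{top}
\max_{|\sigma_n|}f_{c_n'}\le\nu(c)+\e_n .
\end{equation}
We first obtain a bound on $P$. Fix $M>c$ so large that $\Lambda K^2\le\nu(c)$ on $|\sigma_n|\cap\{P\ge M\}$, which is possible by \eqref{top}. Let $\theta:\R\to[0,1]$ be continuous, equal to $1$ below $M$ and to $0$ above $M+1$, and set
\[
D(u)=\bar u+\theta(P(u))(u-\bar u).
\]
The map $D$ fixes $|A|\cup|B|$. On $|\sigma_n|$, \eqref{avg} gives
\[
f_{c_n'}(D(u))\le\theta^2f_{c_n'}(u)+(1-\theta^2)\nu(c)\le\nu(c)+\e_n .
\]
Replacing $\sigma_n$ by its image, we keep \eqref{top}, and $P$ is bounded on $|\sigma_n|\cap\{K>0\}$ uniformly in $n$.

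Let $\Sigma_n=|\sigma_n|\cap\{f_c\ge\nu(c)-\e_n\}$. On this set $K>0$ and $\delta_nK=f_{c_n'}-f_c\le2\e_n$. So both $K$ and $P$ are bounded there. By the deformation lemma and the definition of $\nu(c)$, there is $u_n$ within distance $2\sqrt{\e_n}$ of $\Sigma_n$ with $|f_c(u_n)-\nu(c)|\le2\e_n$ and $\|f_c'(u_n)\|<8\sqrt{\e_n}$. Since $\sqrt K$ and $\sqrt P$ are Lipschitz, they are bounded along $(u_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $c\in(c_0,c_1)$ be a point of differentiability of $\nu$, and take $u_n$ from Lemma \ref{PS}. The factors $K(u_n)$ and $P(u_n)-c$ are bounded and their product tends to $\nu(c)>0$. So both stay away from zero. Define $T_n>0$ by
\[
2T_n^2=\frac{K(u_n)}{P(u_n)-c}.
\]
We may assume that $T_n\to T\in(0,\infty)$, and we have
\[
\frac1{2T_n^2}K'(u_n)+P'(u_n)=\frac{f_c'(u_n)}{K(u_n)}\to0 .
\]
Apply Lemma \ref{split}, and extend $v^j(x,y)=u^j(x,y/T)$ by reflections. Averaging $E_{v^j}$ over $(0,T)$, we get
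\[
-\sum_jE_{v^j}=\sum_j\Big(P(u^j)-\frac{K(u^j)}{2T^2}\Big)=\lim\Big(P(u_n)-\frac{K(u_n)}{2T_n^2}\Big)=c .
\]
Also $\sum_jK(u^j)>0$, so some $v^j$ depends on $y$.

A piece joining different wells has $-E_{v^j}=V(v^j(0))\ge m$. The other pieces are bubbles. Since the number of pieces of the first kind is odd, $k>1$ implies $c\ge m+\tau$.

It remains to pass from intervals $(c_0,c_1)$ to arbitrary levels. For rational $c_0$, the homology of $\{V<c_0\}$ is countable, because this set is open in a separable Hilbert space. To each nonzero class associate the supremum of the levels $b$ for which it is nonzero in $\{V<b\}$. This defines a countable set of levels. Suppose that $c$ is not one of them and that $\{V<c\}$ has a nonzero class. This class comes from $\{V<c_0\}$ for a rational $c_0<c$, and it survives in $\{V<c_1\}$ for a rational $c_1>c$. Only countably many pairs consisting of a class and an interval are needed, and each excludes a null set.
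\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By Lemma \ref{dist}$(ii)$ there is $\lambda\in(0,\tau)$ such that the cycle in $(**)$ does not bound in $\{V<m+\lambda\}$. The preceding proof, with $c_1=m+\lambda$ and $c_0$ arbitrarily close to $m$, gives the claim for almost every $c$.

Let now $c\in(m,m+\lambda)$ be a regular value. Take such solutions $v_n$ at levels $c_n\to c$, with half periods $T_n$. By construction
\[
\int_0^{T_n}\|\partial_yv_n\|^2=\sqrt{2\nu(c_n)},
\]
which is bounded and stays away from zero. If $T_n\to\infty$ along a subsequence, \eqref{H2} provides slices of $v_n$ that form a Palais--Smale sequence for $V$ at level $c$. Since $c<m+\tau$, Lemma \ref{split} then gives a critical point at level $c$, a contradiction.

On the other hand $w=\partial_yv_n$ is nonzero, vanishes for $y=0,T_n$, and solves $\Delta w=D^2W(v_n)w$. Poincar\'e's inequality gives $T_n\ge\pi/\sqrt\Lambda$. We conclude as above by applying Lemma \ref{split} to $v_n(x,T_ny)$.
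\end{proof}

\section{Two examples}

Let $U(x)=\tanh(x/\sqrt2)$ and $F(s)=\frac14(1-s^2)^2$. The function $U$ is the minimal connection for $F$, and its action is $\sigma_0=2\sqrt2/3$.

\begin{proof}[Proof of Theorem \ref{T4}$(a)$]
The Bloch wall $(\tanh\gamma x,\sqrt{1-2\gamma^2}/\cosh\gamma x)$ has action $2\gamma-\frac43\gamma^3<\sigma_0$, so $m<\min\{2\gamma,\sigma_0\}$. If $q\in\Gamma^*$ and $q_2(0)=0$, then $q(0)=0$, and $W(q)\ge F(|q|)$ gives $V(q)\ge\sigma_0$. Hence, for $m<b<\sigma_0$, condition $(*_b)$ holds with
\[
\VV^\pm=\{q\in\Gamma^*\mid V(q)\le b,\ \pm q_2(0)>0\}.
\]
Both sets meet $\MM$, by the symmetry in $\xi_2$. Thus $(*)$ holds, $c^*\ge\sigma_0$, and Theorem \ref{T1} gives a solution for each $c\in[m,\sigma_0)$.

The action is convex as a function of $(q_1^2,q_2^2)$. So the path
\[
t\mapsto\Big(\operatorname{sgn}(x)\sqrt{tq_1^2+(1-t)U^2},\ \sqrt t\,q_2\Big)
\]
joins $(U,0)$ to any $q\in\MM$ within $\{V\le\sigma_0\}$. Therefore $c^*=\sigma_0$.

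Let now $u$ be a layered solution with $u(y)\in\Gamma^*$ and $E_u=-c\le-\sigma_0$. Put $p=1-|u|^2$ and $p_0=1-U^2$, so that
\[
\Delta u_1=-pu_1,\qquad\Delta u_2=(\gamma^2-p)u_2 .
\]
By the strong maximum principle and Hopf's lemma, $U/u_1$ is smooth and positive. Let $Z=(U^2/u_1-u_1)\nabla u_1-u_2\nabla u_2$. Picone's identity and the equations give
\[
\dot U^2+2F(U)-|\nabla u|^2-2W(u)=u_1^2\,|\nabla(U/u_1)|^2+\tfrac12(p-p_0)^2+\operatorname{div}Z .
\]
Integrate in $x$, and note that $\int_\R\frac12|\nabla u|^2+W(u)\,dx=c+\|\partial_yu\|^2$. With $\zeta(y)=\int_\R Z_2\,dx$ we obtain
\begin{equation}\label{ric}
-\zeta'\ge2(c-\sigma_0)+Q\ge Q,\qquad\hbox{where }Q=2\|\partial_yu\|^2+\|U\partial_yu_1/u_1\|^2 .
\end{equation}
The norms $\|U-u_1(y)\|$ and $\|u_2(y)\|$ are bounded, because $V(u(y))$ is bounded and $xu_1\ge0$. Since
\[
Z_2=(U-u_1)\,(U\partial_yu_1/u_1+\partial_yu_1)-u_2\partial_yu_2,
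\]
it follows that $\zeta^2\le CQ$. So $\zeta'\le-\zeta^2/C$ on all of $\R$. A solution of this inequality that is nonzero at some point blows up in finite time, forward or backward. Hence $\zeta\equiv0$, and \eqref{ric} gives $\partial_yu\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}$(b)$]
Let $\ell$ be a smooth function equal to $1$ on $(-\infty,-1]$ and to $2$ on $[1,+\infty)$, with $0<\ell'\le1$ on $(-1,1)$. Let $\xi_*=(3,0)\in\R^2$, and let $\chi\ge0$ be smooth, supported in $B_2(\xi_*)$ and equal to $1$ on $B_1(\xi_*)$. Set
\[
W(\xi)=F(\xi_1)+\ell(\xi_1)g(\xi'),\qquad g(\xi')=|\xi'|^2+C_1^2\chi(\xi').
\]
Then $(W_1)$ holds with $a_\pm=(\pm1,0,0)$, and $m=\sigma_0$. Condition $(W_2)$ follows from $\xi\cdot\nabla W\ge\xi_1^2(\xi_1^2-1)+|\xi'|^2-C$.

If the planar loop $q'$ formed by the last two components of $q\in\Gamma$ passes through $\xi_*$, then $V(q)\ge2\sqrt2\,C_1$. So on $\{V<2\sqrt2\,C_1\}$ the winding number of $q'$ around $\xi_*$ is defined and locally constant. It is zero for $(U,0)$. It is one for a fixed profile whose loop runs along $\partial B_3(\xi_*)$, and the action $C_0>m$ of this profile does not depend on $C_1$. Let $c\in[C_0,C_1]$. By \eqref{semi}, which holds on bounded sets of $L^\infty$, the profiles in $\{V\le c\}$ with zero and with nonzero winding number form two nonempty sets at positive $L^2$ distance.

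Let $u=(u_1,u')$ be a bounded solution of \eqref{eq}--\eqref{unif}. Then
\begin{equation}\label{sub}
\Delta u_1=F'(u_1)+\ell'(u_1)g(u')\ge F'(u_1).
\end{equation}
The function $(|u_1|-1)^+$ is bounded and subharmonic, so $|u_1|\le1$. Choose $L$ such that $\pm u_1\ge3/4$ for $\pm x\ge L$. The strong maximum principle, applied to $u$ and to the limits of its translates in $y$, gives $\sup_{|x|\le L}u_1<1$. Hence there is a least $t$ such that $u_1\le U_t:=U(\cdot+t)$ for $|x|\le L$.

At any point where $u_1>U_t$, both functions lie in $[-1,-\frac34]$ or both lie in $[\frac34,1]$. On these intervals $F'$ is increasing. By \eqref{sub}, $(u_1-U_t)^+$ is bounded and subharmonic, so $u_1\le U_t$ everywhere.

By the minimality of $t$, some translates $u(\cdot,\cdot+y_n)$ converge locally to a solution $\tilde u$ such that $\tilde u_1\le U_t$, with equality at a point. The strong maximum principle gives $\tilde u_1=U_t$. Then \eqref{sub} forces $g(\tilde u')=0$, that is, $\tilde u=(U_t,0)$. By \eqref{unif} the decay in $x$ is exponential, uniformly in $y$, so the energy passes to the limit. Therefore $E_u=E_{\tilde u}=-m$.
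\end{proof}

\end{document}
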